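# Curved fronts of the discrete Allen–Cahn equation: all directions, all dimensions, optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded front-like solutions of the Allen–Cahn equation on $\mathbb Z^n$ in any direction, rational or irrational, in which the planar wave moves. Without smallness or spectral assumptions, we show that every such solution converges uniformly to the wave modulated by a single solution of a viscous Hamilton–Jacobi equation. On $\mathbb Z^2$ the error is $O(t^{-1})$ in the axis and diagonal directions and $O(t^{-1/2})$ in all others, and both rates are optimal. Uniquely ergodic initial data converge to a planar wave.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and consider

$$\dot u=\Delta u+g(u),\qquad \Delta u(x)=\sum_v\big(u(x+v)-u(x)\big),\qquad x\in\mathbb Z^n. \tag{1}$$

Sums over $v$ run over $\pm e_1,\dots,\pm e_n$, and $\|\cdot\|$ is the supremum norm in space. We assume that $g\in C^3(\mathbb R)$ and $g'(0),g'(1)<0$, and that for some $a\in(0,1)$ we have $g>0$ on $(-\infty,0)\cup(a,1)$ and $g<0$ on $(0,a)\cup(1,\infty)$.

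Fix any unit vector $\nu$ and write $f_v(\xi)=f(\xi+v\cdot\nu)$. We assume that (1) has a planar wave $\Phi(x\cdot\nu-ct)$ with $c\ne0$:

$$c\Phi'+\sum_v(\Phi_v-\Phi)+g(\Phi)=0,\qquad \Phi(-\infty)=0,\quad\Phi(0)=\tfrac12,\quad\Phi(\infty)=1.$$

Put $\phi=\Phi'$ and $\mathcal Lf=cf'+\sum_v(f_v-f)+g'(\Phi)f$. We use the following results of Mallet-Paret [MP1, MP2], which hold for arbitrary real shifts.

**(F)** We have $\phi>0$, and $\phi$ spans the kernel of $\mathcal L:W^{1,\infty}(\mathbb R)\to L^\infty(\mathbb R)$. The formal adjoint equation $\mathcal L^*\psi=0$ has a strictly positive solution $\psi\in W^{1,1}(\mathbb R)$. The range of $\mathcal L$ is $\{f:\int\psi f=0\}$.

We normalize $\int\psi\phi=1$. Throughout, $u$ solves (1) with a *front-like* initial value $u^0\in\ell^\infty(\mathbb Z^n)$, meaning

$$\limsup_{x\cdot\nu\to-\infty}u^0(x)<a<\liminf_{x\cdot\nu\to+\infty}u^0(x).$$

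### 1.2 Previous results

For $n=2$ and $\nu=e_1$, Jukić and Hupkes [JH1] proved that $u_{ij}(t)-\Phi(i-\gamma_j(t))\to0$ uniformly for suitable $\gamma_j$. They showed that a discrete curvature flow, started at a late time depending on $\varepsilon$, tracks $\gamma$ to within $\varepsilon$. They also proved convergence to a planar wave for asymptotically periodic data. They give no rates and leave ergodic data open. Localized perturbations had been treated in [HHV1, HHV2].

The strongest lattice result I know is [JH2], which extends [JH1] to rational directions in $\mathbb Z^2$. Its description of the phase dynamics requires two spectral hypotheses. The first, $(\mathrm{HS})_1$, is positivity of the transverse diffusivity, which was known near the axes and diagonals and supported numerically elsewhere. Irrational directions are left open there.

For the continuum equation, the qualitative theory, including uniquely ergodic data, is due to Matano and Nara [MN]. Roquejoffre and Roussier-Michon [RR] obtained algebraic rates of approach to a modulated front. De Rijk and van Winden [RW] recently treated continuum systems with perturbations of small size $E_0$. They obtain a modulated front up to $O(E_0t^{-1}\log t)$, and tracking by an exact Hamilton–Jacobi solution up to an additional non-decaying error $O(E_0^2)$.

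### 1.3 New results

Let $P$ be the orthogonal projection onto $Y=\nu^\perp$. Using (F), define $b\in Y$ and a bounded function $\alpha:\mathbb R\to Y$ by

$$b=\sum_v\Big(\int\psi\phi_v\Big)Pv,\qquad \mathcal L\alpha=b\phi-\sum_v\phi_vPv,\qquad\int\psi\alpha=0. \tag{2}$$

Define symmetric matrices $F(\xi),G(\xi),A,B$ on $Y$ by

$$Fp\cdot p=\sum_v\Big(\tfrac12\phi_v\,(p\cdot v)^2+(\alpha_v\cdot p)(p\cdot v)\Big)-(\alpha\cdot p)(b\cdot p),$$

$$G=-F'-\tfrac12g''(\Phi)\,\alpha\otimes\alpha,\qquad A=\int\psi F,\qquad B=\int\psi G.$$

**Proposition 1.** *$A$ is positive definite, for every $n$ and $\nu$.*

The eigenvalue branch in [JH2] has the expansion $i\omega\, b\cdot p-\omega^2Ap\cdot p+O(\omega^3)$ for some $p\neq0$. So $(\mathrm{HS})_1$ always holds.

A *phase on* $[t_0,\infty)$ is a solution, bounded together with all its derivatives, of

$$\Gamma_t=A:\nabla^2\Gamma+B\nabla\Gamma\cdot\nabla\Gamma\qquad\text{on }Y\times[t_0,\infty). \tag{3}$$

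For $(x,t)\in\mathbb Z^n\times\mathbb R$ we write

$$z=x\cdot\nu-ct,\qquad y=Px+bt,\qquad \xi=z-\Gamma(y,t),\qquad \Phi[\Gamma](x,t)=\Phi(\xi).$$

Call $\nu$ *symmetric* if it is parallel to some $e_i$ or $e_i\pm e_j$. Then $x\mapsto2(x\cdot\nu)\nu-x$ permutes the vectors $v$, preserves $v\cdot\nu$ and reverses $Pv$. Hence $b=0$ and $\alpha=0$. Set

$$\sigma=1\ \text{ if $\nu$ is symmetric},\qquad\sigma=\tfrac12\ \text{ otherwise}.$$

**Theorem 2.** *For every front-like $u^0$ there is a constant $C$ such that the following hold.*

*(a) For each $\tau\ge1$ there is a phase $\Gamma^\tau$ on $[\tau/2,\infty)$ with $|\Gamma^\tau|\le C$ and*
$$\sup_{t\ge\tau}\|u(t)-\Phi[\Gamma^\tau](t)\|\le C\tau^{-\sigma}.$$

*(b) There is a single phase $\Gamma$ on $[0,\infty)$ with $\|u(t)-\Phi[\Gamma](t)\|\to0$ as $t\to\infty$.*

*(c) If $B$ is a multiple of $A$, then $\Gamma$ can be chosen so that*
$$\|u(t)-\Phi[\Gamma](t)\|\le Ct^{-\sigma}\qquad(t\ge1).$$

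Part (c) covers every direction when $n=2$. It also covers the coordinate directions in every dimension, where $A=I$ and $B=dI$ with $d=-\int\psi\Phi''$.

**Theorem 3 (optimality).** *Let $n=2$ and let $\nu$ be any direction with $c\ne0$. There is a front-like $u^0$ such that, for every $M'>0$,*
$$\liminf_{\tau\to\infty}\ \tau^\sigma\inf_\Gamma\ \sup_{t\ge\tau}\|u(t)-\Phi[\Gamma](t)\|>0,$$
*where $\Gamma$ ranges over the phases on $[\tau/2,\infty)$ with $|\Gamma|\le M'$.*

Call $u^0$ *uniquely ergodic along $Y$* if, for every finite $J\subset\mathbb Z^n$ and every $f\in C_c(\mathbb R\times\mathbb R^J)$, the averages

$$\frac1{|Q|}\sum_{x:\,Px\in Q}f\big(x\cdot\nu,\ u^0(x+\cdot)|_J\big) \tag{4}$$

converge to a constant as the side of the cube $Q\subset Y$ tends to infinity, uniformly over translates of $Q$.

This includes transversally periodic data. By Weyl's theorem it also includes the step $\mathbf 1_{\{x\cdot\nu>0\}}$ and the data $\Phi(x\cdot\nu-\kappa(Px))$ with $\kappa$ Bohr almost periodic, in every direction. The class is stable under perturbations that vanish as $|x|\to\infty$.

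**Theorem 4.** *If $u^0$ is front-like and uniquely ergodic along $Y$, then $\|u(t)-\Phi(x\cdot\nu-ct-\Gamma_\infty)\|\to0$ for some $\Gamma_\infty\in\mathbb R$.*

For a direct comparison with [JH1], take $n=2$ and $\nu=e_1$. There $\gamma_j=i_*-\Phi^{-1}(u_{i_*,j})$, where $u_{i_*,j}\le\frac12<u_{i_*+1,j}$. The discrete curvature flow [JH1, (8.1)] is

$$\dot Z_j=\mathcal F(Z_{j+1}-Z_j,\,Z_{j-1}-Z_j),\qquad\mathcal F(p,q)=c+\frac{p+q}{1+\frac{p^2+q^2}2}+2d\Big(\sqrt{1+\tfrac{p^2+q^2}2}-1\Big).$$

**Corollary 5.** *For large $t$ we have $\sup_{i,j}|u_{ij}(t)-\Phi(i-\gamma_j(t))|\le C/t$. For large $\tau$, the flow with $Z(\tau)=\gamma(\tau)$ satisfies $\sup_{t\ge\tau}\|Z(t)-\gamma(t)\|\le C/\tau$.*

We assume $g\in C^3$, as in [JH2]. If $g$ is only $C^2$, as in [JH1], and $\nu$ is symmetric, our proofs give Theorems 2 and 4 and Corollary 5 with exponent $\frac12$ in place of $1$. The constants are not effective, and we claim no rate in (b) outside case (c).

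**Method.** We use the barriers of [FM], correctors as in [HHV2, JH1, JH2], and the sliding argument of [BH]. The role of (3) goes back to [MN, RR]. Taking the phase to be a function of a continuous variable removes the arithmetic of $\nu$ from the problem. The rates come from an improvement-by-compactness argument in the spirit of [AL, S], based on a Liouville theorem for the linearized equation.

## 2. Liouville theorems and positivity of $A$

We use the standard comparison principle for $\dot w\le\Delta w+Vw$, with $V$ bounded and $w$ bounded above. In particular, $u$ is global and bounded.

Uniformly bounded functions with uniformly bounded time derivatives have locally uniformly convergent subsequences. Lattice equations pass to such limits in integrated form.

Fix $\mu,\delta>0$ such that $g'\le-2\mu$ on $[-\delta,\delta]\cup[1-\delta,1+\delta]$. For $h\in\mathbb Z^n$ put

$$w^h(x,t)=w(x+h,\ t+h\cdot\nu/c).$$

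These translations preserve $z$. A function invariant under all of them depends only on $z$.

**Lemma 6.** *Let $w$ be bounded on $\mathbb Z^n\times\mathbb R$ and $C^1$ in $t$.*

*(i) If $\dot w\le\Delta w-\mu w$ wherever $w>0$, then $w\le0$.*

*(ii) If $w\ge0$, $\dot w=\Delta w+Vw$ with $V$ bounded, and $w$ vanishes somewhere, then $w\equiv0$.*

*Proof.* (i) Suppose $s=\sup w>0$. Where $w>0$ we have $\dot w\le2ns-(2n+\mu)w$. A value of $w$ above $2ns/(2n+\mu)$ would force exponential growth backward in time. Hence $s\le2ns/(2n+\mu)$, a contradiction.

(ii) At a zero $(x_0,t_0)$ we have $\dot w=0$, so $w$ vanishes at the neighbours of $x_0$. Thus $w(t_0)\equiv0$. Uniqueness in $\ell^\infty$, in both time directions, finishes the proof. ∎

**Lemma 7.** *(i) An entire solution $\omega$ of (1) with $\Phi(z-M)\le\omega\le\Phi(z+M)$ equals $\Phi(z-s)$ for some $s$.*

*(ii) A bounded entire solution of $\dot w=\Delta w+g'(\Phi(z))w$ is a multiple of $\phi(z)$.*

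*Proof.* (i) Fix $h$ and let $\omega_s(x,t)=\omega^h(x,t+s/c)$. This lies between $\Phi(z-s-M)$ and $\Phi(z-s+M)$. Let $s_*\in[0,2M]$ be the least $s\ge0$ with $\omega_s\le\omega$, and suppose $s_*>0$.

Choose $R$ so that $\omega$ and all $\omega_s$ with $0\le s\le2M$ lie in $[0,\delta]$ for $z\le-R$ and in $[1-\delta,1]$ for $z\ge R$. If $\inf_{|z|\le R}(\omega-\omega_{s_*})>0$, then $\omega_s\le\omega$ on $|z|\le R$ for $s$ slightly below $s_*$. Lemma 6(i) extends this inequality everywhere, contradicting minimality.

So $\omega-\omega_{s_*}\to0$ along some sequence $(x_j,t_j)$ in $|z|\le R$. A limit $\bar\omega$ of $\omega^{x_j}$ satisfies $\bar\omega_{s_*}\le\bar\omega$, with equality at one point. By Lemma 6(ii), $\bar\omega_{s_*}=\bar\omega$. Iterating gives $\bar\omega\le\Phi(z-ks_*+M)$ for all $k\geq1$, which contradicts $\bar\omega\ge\Phi(z-M)$.

Thus $\omega^h\le\omega$ for all $h$, so $\omega$ depends only on $z$. Now take the least $s$ with $\Phi(z-s)\le\omega$. As above, the two functions touch in a compact $z$-interval, so they coincide.

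(ii) Choose $R$ with $g'(\Phi(z))\le-\mu$ for $|z|\ge R$. Fix $h$ and let $\ell=\sup_{|z|\le R}(w^h-w)/\phi(z)$. By Lemma 6(i), $w^h-w\le\ell\phi(z)$ everywhere.

Translate along a maximizing sequence and apply Lemma 6(ii). This gives a bounded $\bar w$ with $\bar w^h-\bar w=\ell\phi(z)$. Then $\bar w^{kh}-\bar w=k\ell\phi(z)$ for all $k$, so $\ell=0$. Hence $w^h\le w$ for all $h$. Therefore $w=W(z)$ with $\mathcal LW=0$, and (F) applies. ∎

**Proof of Proposition 1.** We derive a Dirichlet form representation of $A$, of the kind familiar from homogenization. Fix $p\in Y\setminus\{0\}$ and put $\chi=\alpha\cdot p/\phi$.

We first show that $\chi^2\phi$ is bounded. From $\mathcal L\phi=0$ we get

$$\mathcal L\sqrt\phi=\tfrac12g'(\Phi)\sqrt\phi-\frac1{2\sqrt\phi}\sum_v\big(\sqrt{\phi_v}-\sqrt\phi\big)^2 .$$

Since $\phi$ is bounded and $\phi_v\le2\phi+2(\sqrt{\phi_v}-\sqrt\phi)^2$, there is $c_0>0$ with $\mathcal L\sqrt\phi\le-c_0(\phi+\sum_v\phi_v)$ outside a large interval $[-R,R]$.

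By (2), for large $K$ the functions $f=\pm\alpha\cdot p-K\sqrt\phi$ satisfy $f\le0$ on $[-R,R]$ and $\mathcal Lf\ge0$ outside it. Lemma 6(i), applied to $f(z)$, gives $|\alpha\cdot p|\le K\sqrt\phi$.

Thus $W=\frac12\chi^2\phi$ is bounded and $C^1$. Equation (2) reads

$$c\chi'\phi+\sum_v\phi_v(\chi_v-\chi+p\cdot v)=(b\cdot p)\phi .$$

Substituting this into $\mathcal LW=c\chi\chi'\phi+\frac12\sum_v\phi_v(\chi_v^2-\chi^2)$ gives

$$\mathcal LW+Fp\cdot p=\tfrac12\sum_v\phi_v\,(\chi_v-\chi+p\cdot v)^2 .$$

Because $W$ is bounded, $\psi\in W^{1,1}$ and $\mathcal L^*\psi=0$, integration by parts gives $\int_{-R}^R\psi\,\mathcal LW\to0$ as $R\to\infty$. Hence

$$Ap\cdot p=\tfrac12\sum_v\int\psi\,\phi_v\,(\chi_v-\chi+p\cdot v)^2 .$$

If this vanished, summing along lattice paths would give $\chi(x\cdot\nu)-\chi(0)=-p\cdot x$ for all $x\in\mathbb Z^n$. But on the lattice points within distance $\sqrt n$ of the line $\mathbb Rp$, the quantity $x\cdot\nu$ is bounded and $p\cdot x$ is not. This contradicts the continuity of $\chi$. ∎

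## 3. The phase equation

Given constants $K_0,K_1,\dots$ and $L\ge0$, call $f\in C_b^\infty(Y)$ *$L$-regular* if $L^k\|\nabla^kf\|\le K_k$ for all $k\geq0$. For $L=0$ this only means $\|f\|\le K_0$.

**Lemma 8.** *Every initial value in $C_b^\infty(Y)$ generates a unique phase, and phases obey the comparison principle. Put $\varrho=t-t_0+L^2$.*

*(i) If $\Gamma(t_0)$ is $L$-regular, then $\|\nabla^k\Gamma(t)\|\le C_k\varrho^{-k/2}$.*

*(ii) If moreover $\tilde\Gamma(t_0)=\Gamma(t_0)+\varepsilon\theta$, with $\theta$ $L$-regular and $0<\varepsilon\le1$, then $\|\nabla^k(\tilde\Gamma-\Gamma)(t)\|\le C_k\varepsilon\varrho^{-k/2}$.*

*The constants $C_k$ depend only on $A$, $B$ and the $K_j$.*

*Proof.* By Proposition 1 we may change variables so that $A=I$. The difference $D$ of two solutions satisfies

$$D_t=\Delta_yD+B(\nabla\Gamma+\nabla\tilde\Gamma)\cdot\nabla D. \tag{5}$$

This gives comparison and shows that $\|D(t)\|$ is nonincreasing. Let

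$$\mathcal P=\partial_t-\Delta_y-2B\nabla\Gamma\cdot\nabla .$$

Then $\mathcal P|\nabla\Gamma|^2\le0$, so the gradient stays bounded and the local solution is global. With $\kappa=|B|+1$ we also have $\mathcal Pe^{\kappa(\Gamma+K_0)}\le-|\nabla\Gamma|^2$. The maximum principle for $\varrho|\nabla\Gamma|^2+e^{\kappa(\Gamma+K_0)}$ now gives the Bernstein estimate

$$\varrho|\nabla\Gamma|^2\le K_1^2+e^{2\kappa K_0}.$$

Equation (3) is invariant under parabolic scaling. If $t-t_0\le L^2$, rescale $[t_0,t_0+L^2]$ to unit length; the rescaled initial value is then bounded in every $C^k$. Otherwise rescale $[(t_0+t)/2,t]$ to unit length.

In both cases the rescaled solution and its gradient are bounded. The standard $C^{1,\alpha}$ and Schauder estimates [LSU] then give (i). They are used up to the initial time in the first case and in the interior in the second.

For (ii), apply the same rescalings to (5). Its coefficients are bounded in every $C^k$ by (i), and $|D|\le K_0\varepsilon$. ∎

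Write $S(t)$ for the semigroup generated by $A:\nabla^2$. Its time derivatives satisfy $\|S^{(k)}(t)\|_{L^\infty\to L^\infty}\le C_kt^{-k}$.

## 4. Approximate solutions

By (F) there are bounded symmetric-matrix-valued functions $\beta,\zeta$ with

$$\mathcal L\beta=A\phi-F,\qquad\mathcal L\zeta=G-B\phi .$$

Since $c\ne0$, the equations give $\Phi\in C_b^4$, $\alpha\in C_b^3$ and $\beta,\zeta\in C_b^2$. For a phase $\Gamma$, with $p=\nabla\Gamma(y,t)$ and $H=\nabla^2\Gamma(y,t)$, define

$$U[\Gamma]=\Phi(\xi)-\alpha(\xi)\cdot p-\beta(\xi):H+\zeta(\xi)p\cdot p .$$

Let $\mathcal R(U)=\dot U-\Delta U-g(U)$ and $m=2+2\sigma\in\{3,4\}$.

**Lemma 9.** *Suppose that at time $t$, for some $\lambda\in[0,1]$,*

$$\|\nabla^k\Gamma(t)\|\le K\lambda^{\min(k,m)},\qquad1\le k\le4. \tag{6}$$

*Then $\|\mathcal R(U[\Gamma])(t)\|\le C_K\lambda^m$.*

*Proof.* By (3), $\Gamma_t=O(\lambda^2)$, $\nabla\Gamma_t=O(\lambda^3)$ and $\nabla^2\Gamma_t=O(\lambda^m)$. Let $\mathcal U(\xi)$ be the expression defining $U=U[\Gamma]$ with $p$ and $H$ frozen, and write $Hv$ for $HPv$. Up to errors $O(\lambda^3)$, Taylor's formula gives

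$$\begin{aligned}
\dot U&=-c\,\mathcal U'-(b\cdot p)(\phi-\alpha'\cdot p)-\phi\Gamma_t-\alpha\cdot Hb,\\
U(x+v)&=\mathcal U_v-\phi_v\big(p\cdot v+\tfrac12Hv\cdot v\big)+\tfrac12\phi_v'(p\cdot v)^2+(\alpha_v'\cdot p)(p\cdot v)-\alpha_v\cdot Hv,\\
g(U)&=g(\Phi)+g'(\Phi)(\mathcal U-\Phi)+\tfrac12g''(\Phi)(\alpha\cdot p)^2 .
\end{aligned}$$

Using the wave equation, we obtain

$$\mathcal R(U)=p\cdot\Big(\mathcal L\alpha-b\phi+\sum_v\phi_vPv\Big)+(\mathcal L\beta+F):H+(G-\mathcal L\zeta)p\cdot p-\phi\Gamma_t+O(\lambda^3). \tag{7}$$

The first term vanishes by (2). The next three sum to $\phi\,(A:H+Bp\cdot p-\Gamma_t)=0$. This settles the case $m=3$.

If $\nu$ is symmetric, then $\alpha=0$ and $b=0$, so the formulas for $\dot U$ and $g(U)$ hold up to $O(\lambda^4)$. In $U(x+v)$, keep $v\cdot\nu$ fixed and expand in the increment $Pv$, taking the $\Phi$ term to third order and the $\beta,\zeta$ terms to first order. The remainder is $O(\lambda^4)$. The new terms are odd in $Pv$, with coefficients that depend on $v$ only through $v\cdot\nu$. They therefore cancel in the sum over $v$. ∎

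If $g\in C^2$ and $\nu$ is symmetric, then $\alpha=0$, $\Phi\in C_b^3$ and $\beta,\zeta\in C^2_b$. The lemma then holds with $m=3$, which justifies the remark after Corollary 5.

**Lemma 10.** *For each $K$ there are $\varepsilon_0,C>0$ with the following property. Let $\Gamma$ be a phase satisfying (6) for $t\ge t_0$, with a continuous $\lambda(t)\le\varepsilon_0$. If*

$$\mathcal E:=\|u(t_0)-U[\Gamma](t_0)\|+\int_{t_0}^\infty\lambda^m\,dt\le\varepsilon_0,$$

*then $\sup_{t\ge t_0}\|u(t)-U[\Gamma](t)\|\le C\mathcal E$.*

*Proof.* Choose $\Lambda>0$ with $\Lambda\phi-g'(\Phi)\ge2\mu$ on $\mathbb R$. Solve

$$\dot r=-\mu r+C_K\lambda^m,\qquad \dot q=\Lambda r,\qquad r(t_0)=\|u(t_0)-U[\Gamma](t_0)\|,\qquad q(t_0)=0.$$

Then $0\le r,q\le C\mathcal E$. Put $U^\pm=U[\Gamma\mp q(t)]\pm r(t)$. Lemma 9 applies to $\Gamma$ plus any constant. So, evaluating $\phi$ and $\Phi$ at $\xi\pm q$,

$$\pm\mathcal R(U^\pm)\ge r\big(\Lambda\phi-g'(\Phi)-\mu-C(\lambda+r)\big)\ge0$$

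if $\varepsilon_0$ is small. Comparison gives $U^-\le u\le U^+$. ∎

**Lemma 11.** *There is $M$ such that, uniformly as $t\to\infty$,*

$$\Phi(z-M)-o(1)\le u\le\Phi(z+M)+o(1). \tag{8}$$

*Proof.* Let $\eta_0,\eta_1$ solve $\dot\eta=g(\eta)$ with

$$\max\Big(0,\limsup_{x\cdot\nu\to-\infty}u^0\Big)<\eta_0(0)<a,\qquad\eta_1(0)=1+\|u^0\|.$$

Then $\eta_0\to0$ and $\eta_1\to1$. Comparison gives $u\le\eta_1$. Since $u-\eta_0$ solves a linear equation with bounded potential, it also gives $u\le\eta_0+Ke^{x\cdot\nu+Kt}$ for large $K$.

Hence, for any small $\varepsilon>0$, there are $t_0$ and $M_0$ with $u(t_0)\le\Phi(z+M_0)+\varepsilon$. Now use the supersolution $U^+$ above with $\Gamma\equiv-M_0$, $\lambda=0$ and $r(t_0)=\varepsilon$. The lower bound is analogous. ∎

## 5. Proof of Theorem 2(a)

Let $\mathcal G_T$ be the set of phases on $[T/2,\infty)$ with $|\Gamma|\le M+1$. By Lemma 8(i) with $L=0$,

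$$\|\nabla^k\Gamma(t)\|\le C_kt^{-k/2}\qquad(\Gamma\in\mathcal G_T,\ t\ge T), \tag{9}$$

with constants independent of $\Gamma$ and $T$. In particular $\|U[\Gamma]-\Phi[\Gamma]\|\le Ct^{-\sigma}$, since $\alpha=0$ when $\sigma=1$. Define

$$E(T)=\inf_{\Gamma\in\mathcal G_T}\ \sup_{t\ge T}\|u(t)-U[\Gamma](t)\| .$$

It suffices to prove $E(T)=O(T^{-\sigma})$ as $T\to\infty$, because for bounded $\tau$ we may take $\Gamma^\tau=0$.

For $y'\in Y$, let $X(y',t)\in\mathbb Z^n$ be the componentwise integer part of $y'-bt+ct\nu$. At $(X(y',t),t)$ we have $|z|\le\sqrt n$ and $|y-y'|\le\sqrt n$. Let $\rho_L$ be a standard mollifier on $Y$, supported in the ball of radius $L\ge1$.

Below, $o(1)$ refers to $T\to\infty$ with $L$ fixed, and constants are independent of $L$ and $T$.

### Step 1: $E(T)\to0$

By (8), the function

$$\gamma(y',t)=\big(z-\Phi^{-1}(u)\big)\big(X(y',t),t\big)$$

is defined for large $t$, and $|\gamma|\le M+1$. We claim that

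$$\|u(t)-\Phi(z-(\rho_L*\gamma)(y,t))\|\to0\qquad(t\to\infty).$$

It suffices to check this along a subsequence of an arbitrary sequence $(x_j,t_j)$ with $t_j\to\infty$. Write $z_j,y_j$ for its coordinates.

If $|z_j|\to\infty$, the claim follows from (8). If $z_j$ is bounded, then (8) and Lemma 7(i) show that a subsequence of $u^{x_j}$ converges to some $\Phi(z-s)$. The points $X(y',t_j)$ with $|y'-y_j|\le L$ stay within bounded distance of $x_j$. So $\gamma(y',t_j)\to s$ uniformly for these $y'$, and the claim follows.

Let $\Gamma\in\mathcal G_T$ have the initial value $\rho_L*\gamma(\cdot,T/2)$. This is $L$-regular, and $\|u-U[\Gamma]\|\le C/L+o(1)$ at time $T/2$. For large $L$, apply Lemmas 8(i) and 10 with $\lambda=(t-T/2+L^2)^{-1/2}$. They give $\limsup_{T\to\infty} E(T)\le C/L$. Now let $L\to\infty$.

### Step 2: the error is a slowly varying phase shift

Put $\varepsilon=E(T)+T^{-\sigma}$, so that $\varepsilon=o(1)$. Choose $\Gamma\in\mathcal G_T$ such that

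$$w=\frac{u-U[\Gamma]}{\varepsilon}$$

satisfies $|w|\le1$ for $t\ge T$. By (9) and Lemma 9, $|\mathcal R(U[\Gamma])|\le CT^{-1-\sigma}\le C\varepsilon/T$. Therefore

$$\dot w=\Delta w+g'(\Phi(\xi))w+o(1)\qquad\text{uniformly for }t\ge T. \tag{10}$$

Define

$$\theta_0(y')=-\frac{w}{\phi(\xi)}\big(X(y',2T),2T\big),\qquad\theta=\rho_L*\theta_0.$$

At these points $|\xi|\le M+1+\sqrt n$. So $|\theta_0|\le C$, and $\theta$ is $L$-regular with constants independent of $L$ and $T$. We claim that

$$\|w+\theta(y)\phi(\xi)\|=o(1)\qquad\text{at time }2T. \tag{11}$$

Take $T_j\to\infty$ and $x_j\in\mathbb Z^n$, and let $z_j,y_j$ be the coordinates of $(x_j,2T_j)$. Along a subsequence, (9) and (3) show that the corresponding phases converge to a constant $s$, uniformly within any bounded distance of $(y_j,2T_j)$. There are two cases.

- Suppose $z_j\to\pm\infty$. By (10), any limit of $w(x_j+\cdot,2T_j+\cdot)$ is a bounded entire solution of $\dot w=\Delta w+Vw$, with $V=g'(0)$ or $V=g'(1)$. It vanishes by Lemma 6(i). Also $\phi(\xi)\to0$ at $(x_j,2T_j)$.
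- Suppose $z_j$ is bounded. By (10) and Lemma 7(ii), a subsequence of $w^{x_j}$ converges to $\ell\phi(z-s)$ for some $\ell$. Then $\theta_0(y')\to-\ell$ uniformly for $|y'-y_j|\le L$, so $\theta(y_j)\to-\ell$.

In both cases $w+\theta\phi\to0$ at $(x_j,2T_j)$. This proves (11).

### Step 3: absorbing the shift

Let $\tilde\Gamma$ be the phase on $[2T,\infty)$ with $\tilde\Gamma(2T)=\Gamma(2T)+\varepsilon\theta$. At time $2T$,

$$U[\tilde\Gamma]-U[\Gamma]=-\varepsilon\theta\phi(\xi)+O\big(\varepsilon^2+\varepsilon/L+\varepsilon T^{-1/2}\big).$$

So (11) gives

$$\|u(2T)-U[\tilde\Gamma](2T)\|\le\varepsilon\big(C/L+o(1)\big).$$

For $T\ge L^2$, the function $\Gamma(2T)$ is $L$-regular by (9). Lemma 8(ii) and (9) then give

$$\|\nabla^k\tilde\Gamma(t)\|\le C_k\big(t^{-k/2}+\varepsilon(t-2T+L^2)^{-k/2}\big).$$

Since $\varepsilon\le1$, condition (6) holds for $\tilde\Gamma$, with $K$ independent of $L$ and $T$, and with

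$$\lambda^m=t^{-m/2}+\varepsilon(t-2T+L^2)^{-m/2}.$$

Here $\sup\lambda=o(1)$ and $\int_{2T}^\infty\lambda^m\le C(T^{-\sigma}+\varepsilon/L)$. Lemma 10 yields

$$\sup_{t\ge2T}\|u(t)-U[\tilde\Gamma](t)\|\le CT^{-\sigma}+\varepsilon\big(C/L+o(1)\big). \tag{12}$$

It remains to check that $\tilde\Gamma\in\mathcal G_{4T}$. At time $2T$ we have $u=\Phi[\tilde\Gamma]+o(1)$ and $\|\nabla\tilde\Gamma\|=o(1)$. Evaluating at the points $X(y',2T)$ and using (8) gives $\|\tilde\Gamma(2T)\|\le M+o(1)$. So $\tilde\Gamma\in\mathcal G_{4T}$ for large $T$.

Now fix $L$ so that $C/L\le1/16$ in (12). For all large $T$,

$$E(4T)\le\tfrac18E(T)+CT^{-\sigma}.$$

Thus $e(T)=T^\sigma E(T)$ satisfies $e(4T)\le\frac12e(T)+C$. Since $e$ is locally bounded, it is bounded. ∎

### Compatibility of the phases

For large $\tau$ we also have

$$\|\Gamma^\tau(t)-\Gamma^{\tau'}(t)\|\le C\tau^{-\sigma}\qquad(\tau\le\tau'\le t). \tag{13}$$

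Indeed, evaluation at the points $X(y',t)$ shows that the difference $D$ is $O(\tau^{-\sigma})$ on a $\sqrt n$-dense subset of $Y$. By interpolation,

$$\|D\|\le C\tau^{-\sigma}+\sqrt n\,\|\nabla D\|\le C\tau^{-\sigma}+\tfrac12\|D\|+C\|\nabla^2D\| ,$$

and $\|\nabla^2D\|\le C/t$ by (9).

## 6. A single phase

### 6.1 Proof of Theorem 2(b)

Define the pseudometric $\operatorname{dist}(\Gamma,\tilde\Gamma)=\lim_{t\to\infty}\|\Gamma(t)-\tilde\Gamma(t)\|$ on phases. Equation (3) cannot be solved backward in time. The next lemma nevertheless transfers a late correction to the initial time.

**Lemma 12.** *There is $\varepsilon_*=\varepsilon_*(A,B)>0$ with the following property. Let $\Gamma$ be a phase on $[t_0,\infty)$, $t_0\geq0$, and let $\tilde\Gamma$ be a phase on some half-line, with $\operatorname{dist}(\Gamma,\tilde\Gamma)<\varepsilon\le\varepsilon_*$. Then there is a phase $\Gamma'$ on $[t_0,\infty)$ with $|\Gamma'-\Gamma|\le\varepsilon$ and $\operatorname{dist}(\Gamma',\tilde\Gamma)\le\varepsilon/4$.*

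*Proof.* Normalize $A=I$ and take $\varepsilon_*=1/(16(1+|B|))$. Let $\Pi(t,s)$ be the Markov propagator of $\mathcal P=\partial_t-\Delta_y-2B\nabla\Gamma\cdot\nabla$.

Suppose that $\Gamma+D$ is a phase on $[s,\infty)$ with $|D|\le\varepsilon$. Then $\mathcal PD=B\nabla D\cdot\nabla D$ and $\mathcal P(D^2)\le-|\nabla D|^2$. Duhamel's formula gives

$$\int_s^t\Pi(t,r)|\nabla D(r)|^2\,dr\le\varepsilon^2,\qquad\|D(t)-\Pi(t,s)D(s)\|\le|B|\varepsilon^2. \tag{14}$$

Now let $D=\tilde\Gamma-\Gamma$. Take $T$ so large that, for $s\ge T$, we have $\|D(s)\|\le\varepsilon$, $\|\nabla^2D(s)\|\le C/s$ and $\|\nabla\Gamma(s)\|\le Cs^{-1/2}$. We claim that for each $\eta>0$ there is $C_\eta$ such that, pointwise and for all $s\ge T$,

$$\big|\Pi(2s,t_0)D(s)-\Pi(2s,s)D(s)\big|\le\eta+C_\eta\,s\,\Pi(2s,s)|\nabla D(s)|^2. \tag{15}$$

At a point $y$, both terms on the left are averages of $D(\cdot,s)$ against probability measures. The drift is bounded by $C(t-t_0)^{-1/2}$. By the diffusion representation of $\Pi$, both measures therefore have first absolute moment about $y$ at most $C\sqrt s$. Hence the left side is at most

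$$\frac CR+2R\sqrt s\sup_{|y'-y|\le R\sqrt s}|\nabla D(y',s)| .$$

Choose $R$ with $C/R\le\eta/2$. If the second term is at most $\eta/2$, then (15) holds.

Otherwise, the bound on $\nabla^2D$ gives $s|\nabla D(s)|^2\ge c_\eta>0$ on a ball of radius $c_\eta\sqrt s$ centred within $R\sqrt s$ of $y$. After rescaling $[s,2s]$ to unit length, the drift is bounded uniformly in $s$. The Gaussian lower bound for fundamental solutions with bounded drift [Ar] gives $s\,\Pi(2s,s)|\nabla D(s)|^2(y)\ge c'_\eta>0$. Since the left side of (15) is at most $2\varepsilon$, the claim follows.

Set

$$\theta=\frac1N\int_T^{e^NT}D(s)\,\frac{ds}s,\qquad\text{so that}\qquad\|\theta\|\le\varepsilon .$$

For $t\ge2e^NT$, apply $\Pi(t,2s)$ to (15), average in $s$, and use (14). This gives

$$\|\Pi(t,t_0)\theta-D(t)\|\le|B|\varepsilon^2+\eta+C_\eta\varepsilon^2/N .$$

Let $\Gamma'$ be the phase with $\Gamma'(t_0)=\Gamma(t_0)+\theta$. Applying (14) to $\Gamma'-\Gamma$ yields

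$$\operatorname{dist}(\Gamma',\tilde\Gamma)\le2|B|\varepsilon^2+\eta+C_\eta\varepsilon^2/N.$$

Take $\eta=\varepsilon/16$ and then $N$ large. ∎

For $k\ge0$ let $\delta_k=2^{-k}\varepsilon_*$. By (13), choose $\tau_k\uparrow\infty$ with $\operatorname{dist}(\Gamma^{\tau_k},\Gamma^{\tau_{k+1}})<\delta_k/2$. Starting from $\Gamma_0=\Gamma^{\tau_0}$, Lemma 12 inductively gives phases $\Gamma_k$ on $[\tau_0/2,\infty)$ with

$$\operatorname{dist}(\Gamma_k,\Gamma^{\tau_k})\le\delta_k/2,\qquad|\Gamma_{k+1}-\Gamma_k|\le\delta_k.$$

They converge uniformly. By Lemma 8(i), the limit $\Gamma$ is a phase on $[\tau_0,\infty)$. Moreover $\operatorname{dist}(\Gamma,\Gamma^{\tau_k})\to0$, so part (a) gives $\|u-\Phi[\Gamma]\|\to0$.

Since $\Gamma_t=O(1/t)$, we may replace $\Gamma(y,t)$ by $\Gamma(y,t+\tau_0)$, which is a phase on $[0,\infty)$. ∎

### 6.2 Proof of Theorem 2(c)

Let $B=\kappa A$. The Cole–Hopf map $\mathcal C(r)=(e^{\kappa r}-1)/\kappa$, with $\mathcal C(r)=r$ if $\kappa=0$, transforms (3) into $h_t=A:\nabla^2h$. For large $T_0$ put

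$$T_k=2^kT_0,\qquad d_k=T_k-T_0,\qquad h_k=\mathcal C(\Gamma^{T_k}),\qquad f_k=(h_k-h_{k-1})(T_k).$$

By (13) and (9), $\|f_k\|\le CT_k^{-\sigma}$ and $\|\nabla^jf_k\|\le C_jT_k^{-j/2}$. Hence

$$h_*=h_0(T_0)+\sum_{k\ge1}\big(2-S(d_k)\big)f_k$$

belongs to $C_b^\infty$. If $T_0$ is large, its values lie in a compact subinterval of $\mathcal C(\mathbb R)$.

Let $T_N\le t<T_{N+1}$ with $N\ge1$, and put $s=t-T_0$. Then

$$h_N(t)=S(s)h_0(T_0)+\sum_{k=1}^NS(s-d_k)f_k .$$

For $0\le r\le s$ we have $\|S(s+r)-2S(s)+S(s-r)\|\le C(r/s)^2$. This follows from the bound on $S''$ if $r\le s/2$, and it is trivial otherwise. Since $d_k/s\le T_k/t$ for $k\le N$,

$$\|S(s)h_*-h_N(t)\|\le C\sum_{k\le N}T_k^{2-\sigma}t^{-2}+C\sum_{k>N}T_k^{-\sigma}\le Ct^{-\sigma}.$$

Also $\|S(t)h_*-S(s)h_*\|\le CT_0/t$. So the phase $\Gamma(t)=\mathcal C^{-1}(S(t)h_*)$ is within $Ct^{-\sigma}$ of $\Gamma^{T_N}(t)$, and (c) follows from (a). ∎

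### 6.3 Proof of Corollary 5

Here $b=0$, $A=1$ and $B=d$. Take $\Gamma$ from Theorem 2(c) and put $\bar Z_j=ct+\Gamma(j,t)$. By (8), $i_*-ct$ is bounded. Hence $\|\gamma(t)-\bar Z(t)\|\le C/t$, which gives the first assertion.

For $p=\bar Z_{j+1}-\bar Z_j$ and $q=\bar Z_{j-1}-\bar Z_j$, Lemma 8(i) gives

$$p+q=\Gamma_{yy}+O(t^{-2}),\qquad\tfrac12(p^2+q^2)=\Gamma_y^2+O(t^{-2}).$$

So $\bar Z$ solves the discrete curvature flow up to an error $O(t^{-2})$.

Both partial derivatives of $\mathcal F$ are positive near $(0,0)$. Thus, for large $\tau$ and as long as $D=Z-\bar Z$ is small,

$$\dot D_j=a_j^+(D_{j+1}-D_j)+a_j^-(D_{j-1}-D_j)+O(t^{-2})$$

with bounded $a_j^\pm\ge0$. The maximum principle gives $\|D(t)\|\le C/\tau$. By continuity this persists for all $t\ge\tau$. ∎

## 7. Proof of Theorem 4

Take $\Gamma$ from Theorem 2(b). By comparison, $\sup\Gamma(t)$ decreases to a limit $\Gamma_+$ and $\inf\Gamma(t)$ increases to a limit $\Gamma_-$. We must show that $\Gamma_+=\Gamma_-$. In this section $o(1)$ refers to $\tau\to\infty$.

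**Approximate means.** Fix $\Psi\in C^1(\mathbb R)$ and an index $i$ with $\nu_i\ne0$. Let $\chi(z)=(1-|z|/|\nu_i|)_+$. At a large time $\tau$, consider

$$\frac1{|Q|}\sum_{x:\,y\in Q}\chi(z)\,\Psi\big(z-\Phi^{-1}(u(x,\tau))\big). \tag{16}$$

By (8), the values of $u$ that occur here lie in a compact subset of $(0,1)$.

Let $I$ be a compact interval containing the values of $u^0$. By compactness and uniqueness of bounded solutions, the map $u^0\mapsto u(0,\tau)$ is continuous on $I^{\mathbb Z^n}$ in the product topology. It is therefore a uniform limit of continuous functions of finitely many coordinates. By (4), the averages (16) converge as $Q$ grows, uniformly over translates of $Q$.

On the support of $\chi$ we have $z-\Phi^{-1}(u)=\Gamma(y,\tau)+o(1)$. The weights $\chi(z)$ sum to $1$ along each lattice line parallel to $e_i$. These lines meet $\{z=0\}$ in a translate of a fixed lattice in $Y$. Since $\|\nabla\Gamma(\tau)\|=o(1)$, (16) is a fixed multiple of a Riemann sum for the average of $\Psi(\Gamma(\tau))$ over $Q$, up to $o(1)$ and boundary terms.

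Consequently there are numbers $m_\tau$ such that

$$\frac1{|Q|}\int_Q\Psi(\Gamma(\tau))=m_\tau+o(1) \tag{17}$$

uniformly over all cubes larger than a size depending on $\tau$.

Averaging over translates by a fixed cube commutes with $S(s)$, and $\|\nabla S(s)f\|\to0$ as $s\to\infty$ for bounded $f$. Hence

$$\limsup_{s\to\infty}\big\|S(s)\Psi(\Gamma(\tau))-m_\tau\big\|=o(1). \tag{18}$$

**Conclusion.** By Proposition 1, choose $\kappa>0$ with $-\kappa A\le B\le\kappa A$. Put $\Psi_\pm(r)=e^{\pm\kappa(r-\Gamma_\pm)}$. Both functions $\Psi_\pm(\Gamma)$ are subsolutions of $h_t=A:\nabla^2h$, and both have supremum at least $1$ at all times. By (18), their approximate means satisfy $m_\tau^\pm\ge1-o(1)$.

On the other hand, $\Gamma_--o(1)\le\Gamma(\tau)\le\Gamma_++o(1)$. The convex function $\Psi_++\Psi_-$ is at most $1+e^{-\kappa(\Gamma_+-\Gamma_-)}$ on $[\Gamma_-,\Gamma_+]$. Letting $\tau\to\infty$ in (17) gives

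$$2\le1+e^{-\kappa(\Gamma_+-\Gamma_-)} .$$

Hence $\Gamma_+=\Gamma_-$. ∎

## 8. Proof of Theorem 3

Write $\nu=(\cos\vartheta,\sin\vartheta)$ and identify $Y$ with $\mathbb R$ through the unit vector $(-\sin\vartheta,\cos\vartheta)$. Then $\nu$ is symmetric exactly when $\sin4\vartheta=0$.

Define a bounded increasing function $\Theta$ by $\mathcal C(\Theta(r))=c_1\operatorname{erf}(r/\sqrt{4A})$, with $c_1>0$ small. Then $\Gamma^*(y,t)=\Theta(y/\sqrt{t+L^2})$ is a phase. Let $u^0=\Phi[\Gamma^*](0)$, which is front-like. For large $L$, Lemmas 8 and 10 give

$$\sup_{t\ge0}\|u(t)-\Phi[\Gamma^*](t)\|\le C/L .$$

Suppose the theorem fails for this $u^0$. Then there are $\tau_j\to\infty$ and phases $\Gamma_j$ on $[\tau_j/2,\infty)$, bounded by some $M'$, such that

$$w_j=\tau_j^\sigma\big(\Phi[\Gamma_j]-u\big)\to0\qquad\text{uniformly for }t\ge\tau_j .$$

Evaluating at the points $X(y',2\tau_j)$ gives $\|(\Gamma_j-\Gamma^*)(2\tau_j)\|\le C/L+o(1)$, with $C$ independent of $M'$. If $L$ was chosen large, then $\Gamma_j(\cdot,2\tau_j)$ increases by at least $\frac12(\Theta(1)-\Theta(0))$ between $0$ and $\sqrt{2\tau_j}$.

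By the mean value theorem and Lemma 8(i), there are points $y_j$ such that, along a subsequence,

$$\tau_j^{1/2}\,\partial_y\Gamma_j\to p\ne0,\qquad\tau_j\,\partial_y^2\Gamma_j\to H,$$

uniformly within any bounded distance of $(y_j,2\tau_j)$. With $x_j=X(y_j,2\tau_j)$, we may also assume that $\xi(x_j,2\tau_j+t)\to\xi_\infty-ct$.

The computation leading to (7), with the correctors omitted, shows that

$$\tau_j^\sigma\,\mathcal R(\Phi[\Gamma_j])(x_j,2\tau_j+t)\to f(\xi_\infty-ct)$$

locally uniformly in $t$, where

$$f=\begin{cases}p\big(\sum_v\phi_vPv-b\phi\big)&\text{if }\sigma=\frac12,\\[2pt] H(F-A\phi)-p^2(F'+B\phi)&\text{if }\sigma=1.\end{cases}$$

But $\dot w_j=\tau_j^\sigma\mathcal R(\Phi[\Gamma_j])+o(1)$ and $w_j\to0$. Integrating over arbitrary bounded time intervals, and using $c\neq0$, we get $f\equiv0$.

Now take Fourier transforms. Since $\int\phi=1$, we can divide by $\hat\phi(\eta)$ for small $\eta$.

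- If $\sigma=\frac12$, we obtain $\sum_vPv\,e^{i\eta v\cdot\nu}=b$ near $\eta=0$. Differentiating three times gives $0=\sum_vPv\,(v\cdot\nu)^3=-\frac12\sin4\vartheta$, a contradiction.
- If $\sigma=1$, then $\hat F=\mathfrak m\hat\phi$ with $\mathfrak m(\eta)=\frac12\sum_v(Pv)^2\cos(\eta\, v\cdot\nu)$ and $\mathfrak m(0)=1$. So $\operatorname{Im}(\hat f/\hat\phi)=-p^2\eta\,\mathfrak m(\eta)\ne0$ for small $\eta\ne0$, again a contradiction. ∎
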